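\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,times}
\usepackage[margin=1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{fact}[theo]{Fact}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\SZK}{\mathsf{SZK}}
\newcommand{\NISZK}{\mathsf{NISZK}}
\newcommand{\PP}{\mathsf{PP}}
\newcommand{\UPP}{\mathsf{UPP}}
\newcommand{\GapMaj}{\mathsf{GapMaj}}
\newcommand{\GapAND}{\mathsf{GapAND}}
\newcommand{\UoS}{\mathsf{UoS}}
\newcommand{\Oracle}{\mathcal{O}}
\newcommand{\dega}{\widetilde{\deg}}
\newcommand{\degsh}{\deg_{\pm}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}

\title{A Simple Proof of the Hardness of Statistical Zero Knowledge\\ for Unbounded-Error Algorithms}
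\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bouland, Chen, Holden, Thaler and Vasudevan constructed an oracle relative to which $\NISZK$ is not contained in $\UPP$. We give a short proof of their theorem that relies on no earlier lower bound or completeness theorem. The underlying query lower bound improves from about $N^{1/4}$ to about $N^{1/3}$. We also recover their hardness amplification theorem for gapped majority and gapped AND, with better constants.

Both results come from one lemma: a low-degree polynomial that is positive whenever few of its input blocks are atypical has positive expectation. The lemma is proved by a single use of inclusion--exclusion, and it replaces the construction and analysis of error-correction terms for a dual polynomial.
\end{abstract}

\section{Introduction}

A statistical zero knowledge proof \cite{GMR89} convinces a verifier of a statement while showing it only a transcript that it could have sampled by itself, up to negligible error. The problems with such proofs form the class $\SZK$. Those for which one message and a common random string suffice form the subclass $\NISZK$. This paper gives a simple proof that, in the black-box setting, these problems can be hard even for algorithms that need only beat a random guess.

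\subsection{The Hardness of $\NISZK$}

\noindent\textbf{Motivation and Context.}
Vereshchagin \cite{Ver95} separated $\mathsf{AM}\cap\mathsf{coAM}$ from $\PP$ by an oracle, and Aaronson \cite{Aar12} separated $\SZK$ from $\mathsf{QMA}$. Watrous asked for an oracle separating $\SZK$ from $\PP$. Bouland, Chen, Holden, Thaler and Vasudevan \cite{BCHTV} answered the question in a strong form, in which the algorithm's advantage may be arbitrarily small.

\begin{theo}[\cite{BCHTV}]\label{thm:main}
Relative to some oracle $\Oracle$, we have $\NISZK^{\Oracle}\not\subseteq\UPP^{\Oracle}$.
\end{theo}

Their proof builds a dual polynomial for a gapped majority of Collision instances, and then repairs it by adding correction terms. These terms are analyzed through an auxiliary basis of polynomials and a long estimate on an interpolating polynomial. The proof also imports the Collision lower bound \cite{AS04,Kut05} and a completeness theorem for $\NISZK$ \cite{GSV99}.

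\head{Our Results.}
We prove Theorem~\ref{thm:main} without any of these ingredients. The query separation behind it is the following.

\begin{theo}\label{thm:query}
Let $k\ge1$ and $r\ge64$ be powers of two. There is a promise problem on tables with $N=r^{11}k^3$ entries, each of at most $\log_2N$ bits, such that:
\begin{itemize}
\item it has a one-query non-interactive proof system whose completeness, soundness and simulation errors are at most $26/r$;
\item every randomized algorithm that solves it with probability greater than $1/2$ makes more than $k$ queries.
\end{itemize}
\end{theo}

With $k=r^{12}$, the errors are exponentially small in $\log N$ and the lower bound is $N^{12/47}$. This already exceeds the bound $\Omega(N^{1/4}/\log N)$ of \cite{BCHTV}. With $r$ a large multiple of $\log k$, the problem is a special case of the $\NISZK$-complete problem Statistical Distance from Uniform, which is the setting of \cite{BCHTV}, and the lower bound is $\Omega(N^{1/3}/\log^{11/3}N)$.

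The same argument proves both parts of their general hardness amplification theorem \cite[Theorem 3.4]{BCHTV}; see Theorem~\ref{thm:amp}. We do not revisit their results on communication complexity or perfect zero knowledge.

\subsection{Overview of Our Techniques}

Suppose that $\mu_0$ and $\mu_1$ are distributions on blocks that look the same on any $k$ coordinates, and that a block drawn from $\mu_b$ is \emph{usually} an instance with answer $b$. Let $p$ be a degree-$k$ polynomial in $n$ blocks whose sign gives the answer whenever most blocks agree. Then $p$ has the same expectation under $\mu_0^{\otimes n}$ and $\mu_1^{\otimes n}$, although it is almost always negative under the first and almost always positive under the second. This is not yet a contradiction, since $p$ could be enormous on the rare exceptional inputs.

The Positivity Lemma (Lemma~\ref{lem:pos}) shows that it cannot be large enough. Average $p$ to obtain a degree-$k$ function of the set of atypical blocks. Inclusion--exclusion bounds this function everywhere in terms of its values on sets of size at most $k$. Those values are positive, and they outweigh all the exceptional terms together.

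It remains to find $\mu_0$ and $\mu_1$. We give each symbol an independent random weight, usually $1$ under $\mu_1$ and usually $0$ under $\mu_0$, with the same first $k$ moments in both cases. We then fill the block using a sampling rule that is multilinear in the weights, which makes indistinguishability immediate.

\head{Comparison to Prior Work.}
The use of many independent blocks, and the way we join them into one table, are taken from \cite{BCHTV}, which builds on Bun and Thaler \cite{BT15} and Sherstov \cite{She14}. The Positivity Lemma is the primal counterpart of the Error Correction Lemma of \cite{BCHTV}. Bounding a polynomial by its values at low Hamming weight is a known device. Razborov and Sherstov \cite{RS10} use it, its dual form serves to remove unwanted mass from dual polynomials in \cite{BKT18,SW19}, and Nirkhe \cite{Nir26} uses the same inclusion--exclusion formula in a $\mathsf{QMA}$ lower bound. Our observation is that, when it is summed directly against the product measure, it gives the whole amplification theorem in a few lines.

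\subsection{Other Related Works}

Averaging a polynomial over blocks goes back to Minsky and Papert \cite{MP69}, and the language of bounded indistinguishability is from \cite{BIVW16}. By duality, the Positivity Lemma is a biased relative of the existence of $k$-wise uniform distributions with restricted Hamming weight \cite{BHLV19}. Moment matching is standard in distribution testing \cite{RRSS09,WY19}, where \cite{WY19} uses independent random weights, and it has recently been applied to quantum queries \cite{KMSS26}. Our weights are a variant of \v{S}palek's dual polynomial for OR \cite{Spa08}. Bun, Kothari and Thaler \cite{BKT18} place such a dual on each symbol to prove \emph{bounded-error} lower bounds for image size and distance from uniform. Our proof system is the usual one in which the prover inverts the common random string \cite{DDPY98,GSV99}. See \cite{BT22} for a survey of the polynomial techniques.

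\section{Technical Preliminaries}

We write $\|P-Q\|$ for total variation distance.

\subsection{Complexity Classes}

In an $\NISZK$ proof system, an unbounded prover and a polynomial-time verifier share a uniformly random string, and the prover sends one message. The completeness and soundness errors must be negligible. On yes-instances, a polynomial-time simulator must sample the pair (string, message) to within negligible distance. In $\NISZK^{\Oracle}$, all three parties may query $\Oracle$.

A $\UPP^{\Oracle}$ machine is a probabilistic machine that makes polynomially many queries to $\Oracle$, has no time limit, and answers correctly with probability greater than $1/2$.

\subsection{Degree and Indistinguishability}

Let $\Sigma$ be a finite alphabet. A function $p\colon\Sigma^N\to\R$ has \emph{degree at most $k$} if it is a sum of functions that each depend on at most $k$ coordinates. For $\Sigma=\{0,1\}$ this is the usual notion. Grouping coordinates into blocks does not increase the degree.

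The \emph{threshold degree} $\degsh(F)$ of a partial Boolean function $F$ is the least degree of a function that is positive on $F^{-1}(1)$ and negative on $F^{-1}(0)$. The acceptance probability of a $k$-query randomized algorithm has degree at most $k$, as one sees by summing over the leaves of its decision trees. Subtracting $1/2$ shows that an algorithm computing $F$ with probability greater than $1/2$ makes at least $\degsh(F)$ queries.

Two distributions $\mu_0,\mu_1$ on $\Sigma^\ell$ are \emph{$k$-wise indistinguishable} if they have the same marginal on every set of at most $k$ coordinates. Equivalently, they give the same expectation to every function of degree at most $k$. In that case $\mu_0^{\otimes n}$ and $\mu_1^{\otimes n}$ are also $k$-wise indistinguishable.

\subsection{Approximate Degree, Gap Majority and Gap AND}

This subsection is needed only for Theorem~\ref{thm:amp}, and not for the oracle separation. The definitions agree with those of \cite{BCHTV}.

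Let $f\colon D\to\{0,1\}$ with $D\subseteq\{0,1\}^\ell$, and let $0<\eta<1/2$. The \emph{approximate degree} $\dega_\eta(f)$ is the least degree of a $p$ with $|p-f|\le\eta$ on $D$ and $|p|\le1+\eta$ outside $D$. The \emph{positive one-sided approximate degree} $\deg^+_\eta(f)$ is the least degree of a $p$ with $|p-1|\le\eta$ on $f^{-1}(1)$ and $p\le\eta$ on $f^{-1}(0)$. The following is the standard dual description of these quantities.

\begin{fact}\label{fact:dual}
If $\dega_\eta(f)>d$ or $\deg^+_\eta(f)>d$, then there are $d$-wise indistinguishable distributions $\mu_0,\mu_1$ with $\mu_b(f^{-1}(b))\ge2\eta$ for both $b$. In the second case we may also require $\supp\mu_1\subseteq f^{-1}(1)$ and $\supp\mu_0\subseteq D$.
\end{fact}

\begin{proof}
The functions that meet the pointwise constraints form a product $K$ of closed intervals, which misses the subspace of functions of degree at most $d$. By Farkas' lemma, some $\psi$ orthogonal to that subspace has $\langle\psi,g\rangle>0$ for all $g\in K$. Since $\psi$ is orthogonal to constants, we may scale it so that $\psi=\mu_1-\mu_0$ for distributions with disjoint supports. These are $d$-wise indistinguishable. Take $g\in K$ equal to $\mathbf 1_{f=1}-\eta$ on $\supp\mu_1$ and to $1+\eta-\mathbf 1_{f=0}$ on $\supp\mu_0$. This gives $\mu_1(f^{-1}(1))+\mu_0(f^{-1}(0))>1+2\eta$, so each term exceeds $2\eta$. In the second case, the intervals are unbounded below outside $f^{-1}(1)$ and unbounded above outside $D$, which forces the claimed supports.
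\end{proof}

Let $1/2<\eps<1$, and let $x=(x_1,\dots,x_n)$ consist of $n$ blocks in $\{0,1\}^\ell$. We set $\GapMaj_{n,\eps}(f)(x)=b$ if at least $\eps n$ blocks lie in $f^{-1}(b)$, whatever the other blocks are. We set $\GapAND_{n,\eps}(f)(x)=1$ if all blocks lie in $f^{-1}(1)$, and $\GapAND_{n,\eps}(f)(x)=0$ if all blocks lie in $D$ and at least $\eps n$ lie in $f^{-1}(0)$. Both functions are undefined elsewhere.

\subsection{The Problem}

For a table $x\colon[N]\to[M]$, let $\mathcal D_x$ be the distribution of a uniformly chosen entry, and let $U$ be uniform on $[M]$. Put
\[
\err_1(x)=\|\mathcal D_x-U\|,\qquad \err_0(x)=\frac{|\operatorname{im}x|}{M}.
\]
Both quantities lie in $[0,1]$, and $\err_1(x)\ge1-\err_0(x)$.

\begin{defi}[Uniform or Small]
For $\delta<1/2$, the partial function $\UoS_{N,M,\delta}$ takes the value $b\in\{0,1\}$ on the tables $x\colon[N]\to[M]$ with $\err_b(x)\le\delta$.
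\end{defi}

\section{Hardness Amplification For Approximate Degree}

\subsection{The $\UPP$ Lower Bound}

Everything in this section rests on the following lemma.

\begin{lemma}[Positivity Lemma]\label{lem:pos}
Let $\alpha>0$, let $\mu$ be a distribution on a finite set $X$, and let $G\subseteq X$ satisfy $\mu(G)\ge1/(1+\alpha)$. Let $p\colon X^n\to\R$ have degree at most $k$. Suppose that $p(x)>0$ for every $x\in(\supp\mu)^n$ with at most $k+5\alpha n$ blocks outside $G$. Then $\Ex_{\mu^{\otimes n}}[p]>0$.
\end{lemma}

We prove the lemma in Section~\ref{sec:pos}, after deriving its consequences.

\begin{cor}\label{cor:amp}
Let $\alpha>0$, let $\mu_0,\mu_1$ be $k$-wise indistinguishable distributions on $\Sigma^\ell$, and let $G_0,G_1$ be sets with $\mu_b(G_b)\ge1/(1+\alpha)$. Suppose that, for both $b$, a partial function $F$ equals $b$ on every $x\in(\supp\mu_b)^n$ with at most $k+5\alpha n$ blocks outside $G_b$. Then $\degsh(F)>k$.
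\end{cor}

\begin{proof}
Suppose that $p$ has degree at most $k$, is positive on $F^{-1}(1)$, and is negative on $F^{-1}(0)$. Lemma~\ref{lem:pos}, applied to $p$ and to $-p$, gives $\Ex_{\mu_1^{\otimes n}}[p]>0>\Ex_{\mu_0^{\otimes n}}[p]$. This contradicts indistinguishability.
\end{proof}

\begin{theo}\label{thm:amp}
Let $f$ be a partial Boolean function, let $n\ge1$ and $d$ be integers, and let $1/2<\eps<1$ and $0<\eta<1/2$. Put $a=2\eta/(1-2\eta)$ and $\kappa=\min\bigl(d,\,(1-\eps-5/a)\,n\bigr)$.
\begin{enumerate}
\item If $\dega_\eta(f)>d$, then $\degsh(\GapMaj_{n,\eps}(f))>\kappa$.
\item If $\deg^+_\eta(f)>d$, then $\degsh(\GapAND_{n,\eps}(f))>\kappa$.
\end{enumerate}
\end{theo}

\begin{proof}
We may assume $\kappa\ge0$. Apply Corollary~\ref{cor:amp} to the distributions of Fact~\ref{fact:dual}, with $k=\lfloor\kappa\rfloor$, $\alpha=1/a$ and $G_b=f^{-1}(b)$. Here $1/(1+\alpha)=2\eta$ and $k+5\alpha n\le(1-\eps)n$. So each input considered in the corollary has at least $\eps n$ blocks in $f^{-1}(b)$, and $\GapMaj_{n,\eps}(f)$ equals $b$ on it. In the second part, the conditions on the supports show that $\GapAND_{n,\eps}(f)$ also equals $b$ on it.
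\end{proof}

Theorem 3.4 of \cite{BCHTV} has $(1-\eps-10\eps/a)\,n-4$ in place of $(1-\eps-5/a)\,n$, and it assumes that $\eta>0.49$ and that $n$ is large. Since $\eps>1/2$, it follows from Theorem~\ref{thm:amp}.

\subsection{Proof of the Positivity Lemma}\label{sec:pos}

\begin{proof}[Proof of Lemma~\ref{lem:pos}]
Let $\gamma$ be $\mu$ conditioned on $G$. Since $\gamma\le(1+\alpha)\mu$ pointwise, we can write $\mu=(\gamma+\alpha\beta)/(1+\alpha)$ for a distribution $\beta$ on $\supp\mu$. For $Z\subseteq[n]$, let $q(Z)$ be the expectation of $p$ when the blocks in $Z$ are drawn from $\beta$ and the others from $\gamma$, all independently. Then
\begin{equation}\label{eq:expand}
(1+\alpha)^n\,\Ex_{\mu^{\otimes n}}[p]=\sum_{Z\subseteq[n]}\alpha^{|Z|}q(Z).
\end{equation}
Put $w=k+5\alpha n$. By hypothesis $q(Z)>0$ when $|Z|\le w$. Hence these sets contribute to \eqref{eq:expand} at least
\[
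H:=\sum_{|S|\le k}\alpha^{|S|}q(S)>0.
\]
We show that the larger sets contribute less than $H$ in absolute value.

A summand of $p$ that depends only on the blocks in $I$ contributes to $q$ a function of $Z\cap I$. So $q$ is a polynomial of degree at most $k$ in the indicator vector of $Z$. Writing its coefficients by inclusion--exclusion gives
\[
q(Z)=\sum_{\substack{T\subseteq Z\\ |T|\le k}}\ \sum_{S\subseteq T}(-1)^{|T\setminus S|}\,q(S).
\]
Every $q(S)$ on the right is positive. If $|Z|>w$, then every $T$ on the right has $|Z\setminus T|>5\alpha n$, and so
\[
|q(Z)|\ \le\ 2^{-5\alpha n}\sum_{\substack{S\subseteq T\subseteq Z\\ |S|\le k}}2^{|Z\setminus T|}\,q(S)
\ =\ 2^{-5\alpha n}\sum_{\substack{S\subseteq Z\\ |S|\le k}}3^{|Z\setminus S|}\,q(S).
\]
Multiply by $\alpha^{|Z|}$ and sum over $Z$. Since $\sum_{Z\supseteq S}(3\alpha)^{|Z\setminus S|}\le(1+3\alpha)^n$, we obtain
\[
\sum_{|Z|>w}\alpha^{|Z|}\,|q(Z)|\ \le\ 2^{-5\alpha n}(1+3\alpha)^n\,H\ \le\ (e^3/32)^{\alpha n}\,H\ <\ H.\qedhere
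\]
\end{proof}

\section{$\NISZK^{\Oracle}\not\subseteq\UPP^{\Oracle}$}

\subsection{The Separation}

We first show that Uniform or Small is easy for $\NISZK$.

\begin{theo}\label{thm:easy}
$\UoS_{N,M,\delta}$ has a non-interactive proof system in which the verifier and the simulator each read one entry, and the completeness, soundness and simulation errors are at most $\delta$.
\end{theo}

\begin{proof}
The common random string is a uniform $y\in[M]$. The prover sends a uniformly random $i\in x^{-1}(y)$, or sends $1$ if this set is empty. The verifier accepts if $x(i)=y$. The honest prover is optimal and succeeds with probability $\err_0(x)$. This is at least $1-\delta$ on yes-instances and at most $\delta$ on no-instances.

The simulator picks a uniform $i\in[N]$ and outputs $(x(i),i)$. This is exactly the transcript that results when $y$ is drawn from $\mathcal D_x$ instead of $U$. So the simulation error is at most $\err_1(x)\le\delta$.
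\end{proof}

For the lower bound we need one block that is hard on average. The next lemma is proved in Section~\ref{sec:block}.

\begin{lemma}\label{lem:block}
Let $k\ge1$ and $L\ge4$ be integers, and put $m=L^3k^2$ and $\ell=L^2m$. There are $k$-wise indistinguishable distributions $\mu_0,\mu_1$ on tables $[\ell]\to[m]$ such that $\Ex_{\mu_b}[\err_b]\le10/L$ for both $b$.
\end{lemma}

\begin{theo}\label{thm:hard}
Let $k\ge1$ and $r\ge64$ be integers, and put $N=r^{11}k^3$, $M=r^7k^3$ and $\delta=26/r$. Then $\degsh(\UoS_{N,M,\delta})>k$.
\end{theo}

\begin{proof}
Apply Lemma~\ref{lem:block} with $L=r^2$, and put $n=rk$, so that $N=n\ell$ and $M=nm$. Join blocks $x_1,\dots,x_n\colon[\ell]\to[m]$ into the table $x(i,j)=(i,x_i(j))$. For both $b$, the value $\err_b(x)$ is the average of the values $\err_b(x_i)$.

Let $G_b$ be the set of blocks with $\err_b\le20/r$, and put $\alpha=1/r$. Markov's inequality gives $\mu_b(G_b)\ge1-1/(2r)\ge1/(1+\alpha)$. If at most $k+5\alpha n=6n/r$ blocks lie outside $G_b$, then $\err_b(x)\le20/r+6/r=\delta$. By Corollary~\ref{cor:amp}, $\UoS_{N,M,\delta}$ has threshold degree greater than $k$ even when restricted to tables of this form.
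\end{proof}

Theorems~\ref{thm:easy} and~\ref{thm:hard} together give Theorem~\ref{thm:query}. The oracle is obtained by diagonalization.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For each $s\ge6$, the oracle encodes a table $x_s$ that satisfies the promise of Theorem~\ref{thm:hard} with $r=2^s$ and $k=2^{12s}$. Indices and entries have $O(s)$ bits, and $\delta=26\cdot2^{-s}$. By Theorem~\ref{thm:easy}, the language $\{1^s: x_s\text{ is a yes-instance}\}$ is in $\NISZK^{\Oracle}$ for every such oracle.

Enumerate the probabilistic oracle machines with polynomial query clocks. We defeat them in turn, fixing finitely many tables at each stage. Given a machine, choose $s$ such that $x_s$ is not yet fixed and the machine makes at most $2^{12s}$ queries on $1^s$. Say that it \emph{succeeds} if it answers correctly on $1^s$ with probability greater than $1/2$. Success is witnessed by finitely many halting runs, and hence by finitely many tables.

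Go through the finitely many candidates $x$ for $x_s$. If no choice of the remaining tables makes the machine succeed when $x_s=x$, then set $x_s=x$ and end the stage. Otherwise, fix finitely many tables other than $x_s$ so as to guarantee success when $x_s=x$, and go on to the next candidate. Some candidate must end the stage. If none did, any choice of the remaining tables would give a $k$-query algorithm that is correct on every candidate, contrary to Theorem~\ref{thm:hard}. Finally, give every table that is never fixed an arbitrary value satisfying the promise.
\end{proof}

\subsection{Construction of the Hard Block}\label{sec:block}

We use two random weights with matching moments.

\begin{lemma}\label{lem:moments}
Let $k\ge1$ and $L\ge4$ be integers, and put $B=L^2k^2$. There are random variables $W_0\in[0,B]$ and $W_1\in[1,B]$, with the same first $k$ moments, such that
\[
\Pr[W_0\ne0]\le2/L\qquad\text{and}\qquad\Ex[W_1\mathbf 1_{W_1\ne1}]\le4/L.
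\]
\end{lemma}

We first show that this lemma gives the hard block.

\begin{proof}[Proof of Lemma~\ref{lem:block}]
To sample from $\mu_b$, draw independent copies $h_1,\dots,h_m$ of $W_b$. Then draw the $\ell$ entries of $x$ independently from the following distribution $P_h$. Form a set $R\subseteq[m]$ by including each $y$ independently with probability $h_y/B$. Output a uniform element of $R$, or output $1$ if $R$ is empty.

\head{Indistinguishability.}
Each probability $P_h(y)$ is a multilinear polynomial in $h$. So, given $h$, the probability that $k$ specified entries take specified values has degree at most $k$ in each $h_y$. Since the $h_y$ are independent, its expectation depends only on the first $k$ moments of $W_b$.

\head{Small image under $\mu_0$.}
Apart from the symbol $1$, only symbols with $h_y\ne0$ can occur. Hence $\Ex[\err_0]\le1/m+2/L\le3/L$.

\head{Near-uniformity under $\mu_1$.}
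Let $A=\{y:h_y=1\}$. Call a draw from $P_h$ \emph{clean} if $R$ is nonempty and the output lies in $A$. Given $h$, a clean draw is uniform on $A$, by symmetry. Therefore
\[
\err_1(x)\ \le\ \|\mathcal D_x-P_h\|\ +\ \Pr[\text{not clean}\mid h]\ +\ (1-|A|/m).
\]
We bound the expectations of the three terms.
\begin{itemize}
\item Given $h$, the frequency $\mathcal D_x(y)$ has mean $P_h(y)$ and variance at most $P_h(y)/\ell$. By Cauchy--Schwarz, the first term has expectation at most $\frac12\sum_y\sqrt{P_h(y)/\ell}\le\frac12\sqrt{m/\ell}\le1/L$.
\item The set $R$ is empty with probability at most $(1-1/B)^m\le e^{-L}\le1/L$. The pairs $(h_y,\mathbf 1_{y\in R})$ are independent over $y$, and the output is chosen by looking only at $R$. So, given a nonempty $R$ and the output $y$, the probability that $h_y\ne1$ is $\Ex[W_1\mathbf 1_{W_1\ne1}]/\Ex[W_1]\le4/L$. The second term thus has expectation at most $5/L$.
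\item The third term has expectation $\Pr[W_1\ne1]\le4/L$.
\end{itemize}
The total is at most $10/L$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:moments}]
Consider the $k+3$ nodes $0<1<L<t_1<\dots<t_k$, where $t_j=L^2j^2$. For each node $t$, put $\omega(t)=\prod_{u\ne t}(t-u)^{-1}$, the product being over the other nodes. The sum $\sum_t\omega(t)Q(t)$ is the coefficient of degree $k+2$ in the Lagrange interpolant of $Q$, so it vanishes for every polynomial $Q$ of degree at most $k$.

Let $W_1$ range over the nodes where $\omega$ has the same sign as $\omega(1)$, and let $W_0$ range over the others, in each case with probabilities proportional to $|\omega|$. Taking $Q=1$ shows that the two normalizing constants agree, and then taking $Q(t)=t^i$ shows that the moments agree. The signs of $\omega$ alternate, so $W_1\in\{1,t_1,\dots,t_k\}$ and $W_0\in\{0\}\cup[L,B]$. For each $j$,
\[
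t_j\Pr[W_1=t_j]\ \le\ \frac{t_j\,|\omega(t_j)|}{|\omega(1)|}
\ =\ \frac{L-1}{t_j-L}\prod_{i\ne j}\frac{t_i-1}{|t_i-t_j|}
\ \le\ \frac1{Lj^2}\prod_{i\ne j}\frac{i^2}{|i^2-j^2|}.
\]
The last product equals $2\,(k!)^2/\bigl((k-j)!\,(k+j)!\bigr)$, which is at most $2$. Summing over $j$ gives $\Ex[W_1\mathbf 1_{W_1\ne1}]\le4/L$. It follows that $\Ex[W_0]=\Ex[W_1]\le1+4/L\le2$, and Markov's inequality gives $\Pr[W_0\ne0]=\Pr[W_0\ge L]\le2/L$.
\end{proof}

\section{Open Problems}

For constant $\delta$, Theorem~\ref{thm:hard} gives a threshold degree of $\Omega(N^{1/3})$, while the quantum algorithm of Bravyi, Harrow and Hassidim \cite{BHH11} gives an upper bound of $O(N^{1/2})$. Can an argument as short as ours close this gap?

Bouland et al.\ also separate $\NISZK$ from $\UPP$ in communication complexity, by smoothing their dual polynomial. The proof of the Positivity Lemma has room to spare, since the exceptional terms are exponentially smaller than $H$ when $\alpha n$ is large. It would be interesting to use this slack to shorten the communication lower bound as well.

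\end{document}
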